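\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{AHP}{The Alternative Hypothesis for Pairs (AH-Pairs)}
\newtheorem*{AHA}{The Alternative Hypothesis for Almost All Pairs (AH-Almost)}
\newtheorem*{RHM}{The Riemann Hypothesis in Mean (RH-Mean)}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Alternative Hypothesis and Essential Simplicity]{Essential Simplicity of the Zeros of the Riemann Zeta-Function under the Alternative Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}


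\begin{abstract}
Assuming the Riemann Hypothesis and the Alternative Hypothesis for pairs of zeros, Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh expressed the density of pairs at each multiple of half the average spacing in terms of one unknown density $P_0$, which they confined between $1$ and $3/2-2/\pi^2$. Under the same assumptions we prove that $P_0\to1$. Hence all the densities have explicit limits, and the Essential Simplicity Hypothesis holds. The proof rests on a triple correlation sum that has mean zero, but whose terms are nonnegative on the half-integer lattice. It needs the Alternative Hypothesis only for almost all pairs, and the Riemann Hypothesis only in an averaged form.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec1}

The Alternative Hypothesis (AH) asserts that nearby zeros of the Riemann zeta-function are separated by nearly integer multiples of half their average spacing. It goes back to Heath-Brown's study of the effect of Landau--Siegel zeros; see \cite{Bal16,BGST-AH} for its history. It conflicts with Montgomery's pair correlation conjecture \cite{Mon73}, and is expected to be false. In the formulation of Baluyot \cite{Bal16} the multiple may be zero, so that multiple zeros are allowed. We show that, on the Riemann Hypothesis (RH), this case has density zero.

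This section contains the hypotheses and the two main theorems. Section \ref{sec2} gives some consequences and describes the proof. We write $\rho=\beta+i\gamma$ for a non-trivial zero, and always count zeros with multiplicity. Put
\[
L:=\frac{\log T}{2\pi},\qquad\text{so that}\qquad N(T):=\sum_{0<\gamma\le T}1\sim TL,
\]
and let
\[
\mathcal P(T,M):=\Big\{(\gamma,\gamma'):\ \frac{T}{\log^2T}<\gamma,\gamma'\le T,\quad |\gamma-\gamma'|L\le M\Big\}.
\]
Baluyot, Goldston, Suriajaya and Turnage-Butterbaugh \cite{BGST-AH} work with the following form of AH, which they derive from the one in \cite{Bal16}.

\begin{AHP}
For each fixed $M>0$ there is a positive decreasing function $R(T)\to0$ such that each $(\gamma,\gamma')\in\mathcal P(T,M)$ satisfies
\[
(\gamma-\gamma')L=\frac k2+O\big((|k|+1)R(T)\big)\qquad\text{for some }k\in\Z .
\]
\end{AHP}

Fix $0<\delta\le1/2$. As in \cite{BGST-AH}, the density of pairs near $k/2$ is
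\[
P_{k/2}=P_{k/2}(T):=\frac1{TL}\,\#\Big\{(\gamma,\gamma')\in\mathcal P(T,M):\ \frac k2-\frac\delta2<(\gamma-\gamma')L\le\frac k2+\frac\delta2\Big\},
\]
where $M\ge|k|+1$ is arbitrary. We write $p_{k/2}$ for the limit of $P_{k/2}(T)$ when it exists. The main theorem of \cite{BGST-AH} states that RH and AH-Pairs imply
\begin{equation}\label{old1}
1+o(1)\le P_0\le\frac32-\frac2{\pi^2}+o(1)=1.29735\ldots+o(1)
\end{equation}
and
\begin{equation}\label{old2}
P_{k/2}=\begin{cases}P_0-\frac12+o(1),&\text{if $k\ne0$ is even},\\[1mm] \frac32-\frac2{\pi^2k^2}-P_0+o(1),&\text{if $k$ is odd}.\end{cases}
\end{equation}
This leaves open both the existence of the limits and their values.

The expected value $p_0=1$ is, under AH-Pairs, equivalent to the Essential Simplicity Hypothesis (ESH) \cite[Theorem 1]{GLSS}. This says that only $o(N(T))$ pairs of zeros up to height $T$, other than a zero paired with itself, have ordinates within $o(1/\log T)$ of each other. So far $p_0=1$ has been obtained only from additional assumptions. In \cite[Theorem 2]{BGST-AH} it is deduced from RH and Strong AH-Pairs, which requires $R(T)=o(1/\log T)$ and concerns normalized differences as large as $\log T$. Goldston, Lee, Schettler and Suriajaya \cite[Theorem 4]{GLSS} do not use RH, but they assume asymptotic formulas for $P_{j-1/2}+P_j$ and for the average of the $P_{j-1/2}$. Our first result needs no such assumption.

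\begin{theorem}\label{thm1}
Assume RH and AH-Pairs. Then every limiting density $p_{k/2}$ exists, and
\begin{equation}\label{main}
p_{k/2}=\begin{cases}1,&\text{if $k=0$},\\[1mm] \frac12,&\text{if $k\ne0$ is even},\\[1mm] \frac12-\frac2{\pi^2k^2},&\text{if $k$ is odd}.\end{cases}
\end{equation}
In particular ESH holds, and almost all zeros are simple.
\end{theorem}

\begin{remark}
The bound \eqref{old1} gives a proportion $1/2+2/\pi^2=0.7026\ldots$ of simple zeros. More than this is known on RH alone: Bui and Heath-Brown \cite{BH13} obtained $19/27$, and Xu \cite{Xu26} recently obtained $0.7127$. Unconditionally, Alp\"oge and Furman \cite{AF26} showed that more than two thirds of the zeros are simple and on the critical line.
\end{remark}

Both assumptions in Theorem \ref{thm1} can be weakened. In the next two hypotheses, $T$ may be restricted to a sequence tending to infinity.

\begin{AHA}
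For all fixed $M>0$ and $\varepsilon>0$, only $o(TL)$ pairs $(\gamma,\gamma')\in\mathcal P(T,M)$ satisfy $\dist\big((\gamma-\gamma')L,\tfrac12\Z\big)>\varepsilon$.
\end{AHA}

\begin{RHM}
For each fixed $0<\lambda<2$,
\[
\sum_{0<\gamma\le T}\big(T^{\lambda|\beta-1/2|}-1\big)=o(TL).
\]
\end{RHM}

\begin{theorem}\label{thm2}
Suppose that AH-Almost and RH-Mean hold as $T\to\infty$ through some sequence. Then, along that sequence, $P_{k/2}(T)$ tends to the right-hand side of \eqref{main} for every $k\in\Z$, and all but $o(N(T))$ of the zeros with $0<\gamma\le T$ are simple and lie on the critical line.
\end{theorem}

\begin{remark}
RH-Mean allows infinitely many zeros off the critical line. It holds if $(\beta-\frac12)\log\gamma\to0$ as $\gamma\to\infty$, which is the narrow box hypothesis of \cite{BGST-CL,GS26}. Indeed, if $0<\eta<1-\lambda/2$, then the zeros with $\gamma\le T^{\eta}$ contribute $o(T)$ in total, and the others contribute $o(1)$ each. It also holds if almost all zeros satisfy $\beta-\frac12=o(1/\log T)$ and the density estimate $N(\sigma,T)\ll T^{2(1-\sigma)}\log T$ holds uniformly for $\sigma\ge1/2$. In that case the proportion of zeros with $|\beta-\frac12|\log T>v$ is $o(1)$ for fixed $v>0$, and is $O(e^{-2v})$ uniformly.
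\end{remark}

\begin{remark}
We have not been able to obtain \eqref{main} from AH-Pairs with no assumption on the real parts of the zeros. (A proof of RH announced by Alp\"oge is mentioned in \cite{Xu26}; we do not use it.) Our proof uses compactness, and gives no rate of convergence.
\end{remark}

The proof of \eqref{old1} uses only pair correlation. We also use the triple correlation of Hejhal \cite{Hej94} and the four-level correlation of Rudnick and Sarnak \cite{RS96}. Lagarias and Rodgers \cite{LR20}, and independently Tao \cite{Tao19}, showed that these correlations cannot disprove AH, by constructing models on the half-integer lattice that satisfy them. Their models have no multiple points. Theorem \ref{thm3} below shows that this feature is forced.

\section{Detailed Description of the Main Results}\label{sec2}

We begin with two consequences. The first concerns Montgomery's function
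\[
F(\alpha):=\frac1{TL}\sum_{0<\gamma,\gamma'\le T}T^{i\alpha(\gamma-\gamma')}\frac4{4+(\gamma-\gamma')^2}.
\]
It is described in terms of $P_0$ in \cite[Theorem 3 and Corollary 4]{BGST-AH}, where it has a spike of mass $2(P_0-1)$ at each odd integer. Substituting $p_0=1$ in those results removes these spikes.

\begin{corollary}\label{cor1}
Assume RH and AH-Pairs. For every smooth compactly supported $g$, as $T\to\infty$,
\[
\int_{\R}F(\alpha)g(\alpha)\,d\alpha\to\int_\R\dist(\alpha,2\Z)\,g(\alpha)\,d\alpha+\sum_{n\in\Z}g(2n).
\]
Moreover $\int_1^\infty F(\alpha)\alpha^{-2}\,d\alpha\to1+\frac{\pi^2}{24}+\log\frac2\pi$.
\end{corollary}

The second consequence assumes no form of AH.

\begin{corollary}\label{cor2}
Assume RH. For every $\eta>0$ there is $c>0$ with the following property. If $T\ge1/c$ and at least $\eta N(T)$ of the zeros with $0<\gamma\le T$ are multiple, then at least $cTL$ pairs in $\mathcal P(T,1/c)$ satisfy $\dist\big((\gamma-\gamma')L,\frac12\Z\big)>c$.
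\end{corollary}

To see this, suppose that the property fails for $c=1/i$ at a height $T_i\ge i$, for each large $i$. Then AH-Almost holds along the sequence $T_i$, and this contradicts Theorem \ref{thm2}.

We now outline the proof of Theorem \ref{thm2}. Write $e(x)=e^{2\pi ix}$ and $\widehat g(\alpha)=\int_\R g(x)e(-\alpha x)\,dx$. We call a tuple $(g_1,\dots,g_n)$ of Schwartz functions \emph{admissible} if $\widehat g_i\in C_c^\infty(-a_i,a_i)$ for some positive numbers $a_i$ with
\[
a_1+\dots+a_n<2 .
\]
Put
\[
V(g,h):=\int_\R|\alpha|\,\widehat g(\alpha)\widehat h(-\alpha)\,d\alpha,\qquad W(g_1,\dots,g_n):=\sum_{\Pi}\prod_{\{i,j\}\in\Pi}V(g_i,g_j),
\]
where $\Pi$ runs over the partitions of $\{1,\dots,n\}$ into pairs. Thus $W=0$ when $n$ is odd. Finally, let
\[
I:=[\sqrt T,\,T-\sqrt T],\qquad X_g(t):=\sum_{0<\gamma\le T}g\big((\gamma-t)L\big).
\]

\begin{lem}\label{lemmoments}
Assume RH-Mean. For every admissible tuple,
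\[
\frac1T\int_I\prod_{i=1}^n\big(X_{g_i}(t)-\widehat g_i(0)\big)\,dt=W(g_1,\dots,g_n)+o(1).
\]
\end{lem}

On RH this is a form of the theorems of Montgomery \cite{Mon73}, Hejhal \cite{Hej94} and Rudnick and Sarnak \cite{RS96}. The formulation by Gaussian moments follows Hughes and Rudnick \cite{HR02}. We include a proof by the method of these papers, because we assume less than RH.

The new ingredient is the following theorem about random sequences. One should think of $m_j$ as the number of zeros at the site $j/2$.

\begin{theorem}\label{thm3}
Let $(m_j)_{j\in\Z}$ be a strictly stationary sequence of nonnegative integer random variables with $\E[m_0^4]<\infty$. Put $u_j:=m_j-\frac12$ and $U(g):=\sum_ju_j\,g(j/2)$, and suppose that
\begin{equation}\label{wick}
\E\big[U(g_1)\cdots U(g_n)\big]=W(g_1,\dots,g_n)\qquad\text{for all admissible tuples with }n\le4 .
\end{equation}
Then $m_0\le1$ almost surely, and $2\E[m_0m_k]$ equals the right-hand side of \eqref{main} for every $k$.
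\end{theorem}

There are three steps in the proof. The cases $n\le2$ of \eqref{wick} give the analogue of \eqref{old2}.

\begin{lem}\label{lempair}
Under the assumptions of Theorem \ref{thm3} we have $\E[u_0]=0$, and there is a number $\kappa\ge0$ such that
\begin{equation}\label{cov}
4\E[u_0u_k]=\int_{-1}^1|\alpha|\,e(k\alpha/2)\,d\alpha+(-1)^k\kappa\qquad(k\in\Z).
\end{equation}
In particular $\kappa=4\E[m_0(m_0-1)]$.
\end{lem}

For $n=3$ we use the cyclic term of the sine-kernel determinant,
\begin{equation}\label{K}
K(x_1,x_2,x_3):=s(x_1-x_2)\,s(x_2-x_3)\,s(x_3-x_1),\qquad s(x):=\frac{\sin\pi x}{\pi x}.
\end{equation}
Among any three distinct points of $\frac12\Z$, two differ by a nonzero integer. So on this lattice $K$ detects only triples with a repeated point. This leads to the following identity.

\begin{lem}\label{lemtriple}
Under the assumptions of Theorem \ref{thm3},
\begin{equation}\label{cubic}
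\E\big[m_0(m_0-1)(m_0-2)\big]+\frac{12}{\pi^2}\sum_{\substack{k\in\Z\\ k\ \mathrm{odd}}}\frac{\E\big[m_0(m_0-1)m_k\big]}{k^2}=0 .
\end{equation}
\end{lem}

Every term in \eqref{cubic} is nonnegative, so every term vanishes. Hence a configuration with even one multiple point occupies sites of only one parity. Let $q$ be the probability that a multiple point occurs somewhere. The imbalance between the two parities gives $\kappa\ge q$, while the case $n=4$ of \eqref{wick} gives $\kappa=q/2$. Therefore $q=0$.

To apply Theorem \ref{thm3} to the zeros we need some counting estimates. For $n\ge2$ and a tuple of zeros with $0<\gamma_1,\dots,\gamma_n\le T$, write
\[
\mathbf d:=\big((\gamma_2-\gamma_1)L,\dots,(\gamma_n-\gamma_1)L\big)\in\R^{n-1}.
\]
We write $\mathbf v=(v_2,\dots,v_n)$ for points of $\R^{n-1}$, and $|\mathbf v|$ for the maximum norm. Let $\omega(x):=(1+x^2)^{-1}$ and $\Omega(t):=X_\omega(t)$.

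\begin{lem}\label{lemcount}
The following hold unconditionally, with implied constants depending on $n$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For $n\ge1$ we have $\int_\R\Omega(t)^n\,dt\ll T$ and $\int_{\R\setminus I}\Omega(t)^n\,dt=o(T)$.
\item Uniformly in $\mathbf v$, there are $O(TL)$ tuples with $|\mathbf d-\mathbf v|\le1$.
\item If $M$ is fixed and $\mathcal E$ is a set of $o(TL)$ zeros, then there are $o(TL)$ tuples with $|\mathbf d|\le M$ whose first member lies in $\mathcal E$.
\end{enumerate}
\end{lem}

The Alternative Hypothesis enters only through the next lemma.

\begin{lem}\label{lemAH}
Assume AH-Almost. Let $f:\R^{n-1}\to\mathbb C$ satisfy $f(\mathbf v)\ll\prod_i\omega(v_i)$, and suppose that at each point of $(\frac12\Z)^{n-1}$ the function $f$ is continuous and equal to zero. Then
\[
\sum_{0<\gamma_1,\dots,\gamma_n\le T}f(\mathbf d)=o(TL).
\]
\end{lem}

We obtain a random sequence by choosing $t$ uniformly from $I$ and setting
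\[
m_j(t):=\#\Big\{\rho:\ 0<\gamma\le T,\quad \frac j2\le(\gamma-t)L<\frac{j+1}2\Big\}.
\]

\begin{lem}\label{lemlimit}
Suppose that AH-Almost and RH-Mean hold along a sequence of $T$. Then there are a subsequence and a random sequence $(m_j)$ satisfying the assumptions of Theorem \ref{thm3} such that, along the subsequence, $P_{k/2}(T)\to2\E[m_0m_k]$ for every $k\in\Z$.
\end{lem}

\section{Proof of Theorem \ref{thm3}}

We take the probability space to be the space of sequences, with the shift acting on it. The series defining $U(g)$ converges absolutely in $L^4$.

Let $\mathcal A$ be a shift-invariant event. Then $(\one_{\mathcal A}u_j)$ is stationary. By Herglotz's theorem there is a unique finite positive measure $\mu_{\mathcal A}$ on $\R/2\Z$, which we identify with $(-1,1]$, such that
\begin{equation}\label{herglotz}
4\E[\one_{\mathcal A}u_0u_k]=\int e(k\alpha/2)\,d\mu_{\mathcal A}(\alpha)\qquad(k\in\Z).
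\end{equation}
We write $\mu$ for this measure when $\mathcal A$ is the whole space. By Poisson summation, every Schwartz function $g$ satisfies
\begin{equation}\label{poisson}
\frac12\sum_{j\in\Z}g(j/2)e(-j\alpha/2)=\sum_{l\in\Z}\widehat g(\alpha+2l).
\end{equation}
Expanding the square and using \eqref{herglotz} and \eqref{poisson}, we obtain
\begin{equation}\label{parseval}
\E\big[\one_{\mathcal A}|U(g)|^2\big]=\int|\widehat g(\alpha)|^2\,d\mu_{\mathcal A}(\alpha)\qquad\text{if }\ \widehat g\in C_c^\infty(-1,1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lempair}]
By \eqref{poisson}, the case $n=1$ of \eqref{wick} reads $2\widehat g(0)\E[u_0]=0$. Hence $\E[u_0]=0$.

If $\widehat g\in C_c^\infty(-1,1)$, then $(g,\overline g)$ is admissible. So \eqref{wick} and \eqref{parseval} give $\int|\widehat g|^2\,d\mu=\int|\alpha||\widehat g|^2\,d\alpha$. This determines $\mu$ on $(-1,1)$, and therefore
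\begin{equation}\label{mu}
\mu=|\alpha|\,d\alpha+\kappa\,\delta_1
\end{equation}
for some $\kappa\ge0$, where $\delta_a$ is the unit mass at $a$. This is \eqref{cov}. The last assertion is the case $k=0$, because $u_0^2=m_0(m_0-1)+\frac14$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemtriple}]
For a Schwartz function $G$ on $\R^3$ put
\[
\tau(G):=\sum_{j_1,j_2,j_3\in\Z}\E[u_{j_1}u_{j_2}u_{j_3}]\,G(j_1/2,j_2/2,j_3/2).
\]
The coefficients are bounded, so $\widehat G\mapsto\tau(G)$ is a tempered distribution. By \eqref{wick} it vanishes on products $\widehat g_1\otimes\widehat g_2\otimes\widehat g_3$ supported in an open box $\prod_i(-a_i,a_i)$ with $a_1+a_2+a_3<2$. These products span a dense subspace of the test functions on the box. So the distribution vanishes on each such box, and hence on their union. That is,
\begin{equation}\label{tau}
\tau(G)=0\qquad\text{if $\widehat G$ has compact support in }\{|\xi_1|+|\xi_2|+|\xi_3|<2\}.
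\end{equation}

We now approximate $K$. Fix $\psi$ with $\widehat\psi\in C_c^\infty(-1,1)$, $\psi(0)=1$ and $\widehat\psi(0)\ne0$. For $0<\varepsilon\le1/6$ let
\[
s_\varepsilon(x):=s\big((1-3\varepsilon)x\big)\psi(\varepsilon x),
\]
and define $K_\varepsilon$ by \eqref{K} with $s_\varepsilon$ in place of $s$. The function $s_\varepsilon$ is Schwartz, and its Fourier transform is supported in $|\alpha|\le(1-\varepsilon)/2$. The frequencies of $K_\varepsilon$ therefore have the form $\xi=(\alpha_1-\alpha_3,\alpha_2-\alpha_1,\alpha_3-\alpha_2)$ with $|\alpha_i|\le(1-\varepsilon)/2$. They satisfy
\[
|\xi_1|+|\xi_2|+|\xi_3|=2\big(\max_i\alpha_i-\min_i\alpha_i\big)\le2-2\varepsilon .
\]
So \eqref{tau} applies to the Schwartz function $G=\psi(\varepsilon x_1)K_\varepsilon(x_1,x_2,x_3)$. By stationarity and the translation invariance of $K_\varepsilon$,
\[
0=\tau(G)=\Big(\sum_{l\in\Z}\psi(\varepsilon l/2)\Big)\sum_{j,k\in\Z}\E[u_0u_ju_k]\,K_\varepsilon(0,j/2,k/2).
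\]
The first factor equals $2\widehat\psi(0)/\varepsilon\ne0$, so the second factor vanishes. Uniformly in $\varepsilon$,
\[
K_\varepsilon(0,j/2,k/2)\ll\frac1{(1+|j|)(1+|k|)(1+|j-k|)}.
\]
The right-hand side is summable by Young's inequality, since $(1+|j|)^{-1}$ belongs to $\ell^{3/2}(\Z)$. Letting $\varepsilon\to0$, we obtain
\begin{equation}\label{Ksum}
\sum_{j,k\in\Z}\E[u_0u_ju_k]\,K(0,j/2,k/2)=0 .
\end{equation}

If $0,j,k$ are distinct, then two of them have the same parity, and $K(0,j/2,k/2)=0$. If exactly two are equal and the third differs from them by $l$, then $K(0,j/2,k/2)=s(l/2)^2$. This is $4/(\pi^2l^2)$ for odd $l$, and $0$ for even $l\neq0$. By stationarity, \eqref{Ksum} becomes
\begin{equation}\label{cubic2}
\E[u_0^3]+3\sum_{k\ \mathrm{odd}}\frac4{\pi^2k^2}\,\E[u_0^2u_k]=0 .
\end{equation}
Since $u_0^2=m_0(m_0-1)+\frac14$ and $\E[u_k]=0$, we have for every $k$, including $k=0$,
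\[
\E[u_0^2u_k]=\E\big[m_0(m_0-1)(m_k-\tfrac12)\big].
\]
We substitute this into \eqref{cubic2} and use $\sum_{k\ \mathrm{odd}}4/(\pi^2k^2)=1$, where $k$ takes both signs. The result is \eqref{cubic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\mathcal B$ be the shift-invariant event that $m_j\ge2$ for some $j$, and let $q$ be its probability. All terms of \eqref{cubic} vanish. By stationarity, almost surely $m_j(m_j-1)m_{j+k}=0$ for all $j$ and all odd $k$. So on $\mathcal B$ every occupied site has the same parity as any multiple site, and
\begin{equation}\label{parity}
\E[\one_{\mathcal B}m_0m_k]=0\qquad\text{for odd }k .
\end{equation}
The measures attached to $\mathcal B$ and to its complement add up to $\mu$. Hence $0\le\mu_{\mathcal B}\le\mu$, and by \eqref{mu} we may write
\begin{equation}\label{muB}
\mu_{\mathcal B}=\varphi(\alpha)\,d\alpha+\kappa'\delta_1,\qquad0\le\kappa'\le\kappa .
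\end{equation}

We compute $\kappa'$ and $\varphi$ using the following observation. Let $Y_j$ be the $j$th shift of a square-integrable random variable $Y_0$. Then $\E[\one_{\mathcal B}Y_j]$ does not depend on $j$, so for a constant $y$,
\begin{equation}\label{ergodic}
\frac1J\sum_{j=1}^JY_j\to y\ \text{ in }L^2\qquad\Longrightarrow\qquad\E[\one_{\mathcal B}Y_0]=qy .
\end{equation}

First take $Y_j=u_j$. As $J\to\infty$,
\[
4\E\Big|\frac1J\sum_{j=1}^Ju_j\Big|^2=\int\Big|\frac1J\sum_{j=1}^Je(j\alpha/2)\Big|^2d\mu(\alpha)\to\mu(\{0\})=0 .
\]
So $\E[\one_{\mathcal B}u_j]=0$ by \eqref{ergodic}, and
\[
4\E[\one_{\mathcal B}m_0m_k]=q+4\E[\one_{\mathcal B}u_0u_k]=\int e(k\alpha/2)\,d(q\delta_0+\mu_{\mathcal B})(\alpha).
\]
By \eqref{parity}, the odd Fourier coefficients of $q\delta_0+\mu_{\mathcal B}$ vanish. This measure on $\R/2\Z$ is therefore invariant under $\alpha\mapsto\alpha+1$. Comparing atoms and densities in \eqref{muB} gives
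\begin{equation}\label{period}
\kappa'=q,\qquad\varphi(\alpha+1)=\varphi(\alpha)\quad\text{almost everywhere}.
\end{equation}

Next let $\widehat g\in C_c^\infty(-\frac12,\frac12)$, put $g^{(j)}(x):=g(x-j/2)$, and take $Y_j=|U(g^{(j)})|^2$. Then $\E[Y_j]=V(g,\overline g)$. The tuple $(g,\overline g,g^{(j)},\overline g^{(j)})$ is admissible, so \eqref{wick} gives
\[
\E[Y_0Y_j]-V(g,\overline g)^2=V(g,g^{(j)})\,V(\overline g,\overline g^{(j)})+V(g,\overline g^{(j)})\,V(\overline g,g^{(j)}).
\]
By the Riemann--Lebesgue lemma this covariance tends to $0$ as $|j|\to\infty$. So the averages of the $Y_j$ tend to $V(g,\overline g)$ in $L^2$. By \eqref{parseval} and \eqref{ergodic},
\[
\int|\widehat g(\alpha)|^2\varphi(\alpha)\,d\alpha=\E[\one_{\mathcal B}Y_0]=q\int|\alpha||\widehat g(\alpha)|^2\,d\alpha .
\]
Thus $\varphi(\alpha)=q|\alpha|$ almost everywhere on $(-\frac12,\frac12)$. Together with \eqref{period}, this gives the total mass of $\mu_{\mathcal B}$:
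\[
4\E[\one_{\mathcal B}u_0^2]=q+2q\int_{-1/2}^{1/2}|\alpha|\,d\alpha=\frac{3q}2 .
\]
Since $m_0(m_0-1)$ vanishes outside $\mathcal B$, Lemma \ref{lempair} now gives
\[
\kappa=4\E\big[\one_{\mathcal B}\,m_0(m_0-1)\big]=4\E[\one_{\mathcal B}u_0^2]-q=\frac q2 .
\]
On the other hand $\kappa\ge\kappa'=q$. Hence $q=\kappa=0$, and $m_0\le1$ almost surely. Finally, \eqref{cov} becomes
\[
2\E[m_0m_k]=\frac12+2\E[u_0u_k]=\frac12+\int_0^1\alpha\cos(\pi k\alpha)\,d\alpha,
\]
which is the right-hand side of \eqref{main}.
\end{proof}

\section{Proof of Lemma \ref{lemcount} and Lemma \ref{lemAH}}

Let $S(t)=\frac1\pi\arg\zeta(\frac12+it)$. We use the unconditional estimate of Fujii \cite{Fuj74}, see \cite[\S9.25]{Tit86}: for each fixed positive integer $n$, uniformly for $0\le h\le1$,
\begin{equation}\label{fujii}
\int_0^T|S(t+h)-S(t)|^{2n}\,dt\ll T\big(\log(3+h\log T)\big)^n .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lemcount}]
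Let $\nu(t)$ count the zeros with $0<\gamma\le T$ and $t<\gamma\le t+1/L$. For large $T$ it vanishes outside $[1,T]$. On that interval the Riemann--von Mangoldt formula gives $\nu(t)\le S(t+1/L)-S(t)+O(1)$. So $\int_\R\nu(t)^n\,dt\ll T$ by \eqref{fujii}. Since $\Omega(t)\ll\sum_{j\in\Z}\omega(j)\nu(t+j/L)$, the first bound in (i) follows from Minkowski's inequality.

There are $O(\sqrt TL)$ ordinates in $(0,T]$ within distance $1$ of $\R\setminus I$. Each contributes $O(1/L)$ to $\int_{\R\setminus I}\Omega$, and each of the other ordinates contributes $O(1/L^2)$. So this integral is $O(T/L)$, and
\[
\int_{\R\setminus I}\Omega^n\le\Big(\int_{\R\setminus I}\Omega\Big)^{1/2}\Big(\int_\R\Omega^{2n-1}\Big)^{1/2}=o(T).
\]

For (ii), put $v_1=0$. If $|\mathbf d-\mathbf v|\le1$ and $\gamma_1-1/L\le t\le\gamma_1$, then $\omega((\gamma_i-t)L-v_i)\ge1/5$ for every $i$. By H\"older's inequality and (i), the number of such tuples is at most
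\[
5^nL\int_\R\prod_{i=1}^n\Omega(t+v_i/L)\,dt\ll TL .
\]

For (iii), let $r(\gamma)$ count the zeros with $0<\gamma'\le T$ and $|\gamma'-\gamma|L\le M$. Applying (ii) to tuples of length $2n-1$ gives $\sum_{0<\gamma\le T}r(\gamma)^{2n-2}\ll_MTL$. By the Cauchy--Schwarz inequality,
\[
\sum_{\rho\in\mathcal E}r(\gamma)^{n-1}\ll_M(|\mathcal E|\,TL)^{1/2}=o(TL).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemAH}]
Fix $M\ge2$ and $0<\varepsilon<1$. By Lemma \ref{lemcount}(ii) and the decay of $f$, the tuples with $|\mathbf d|>M$ contribute $O(TL/M)$.

Call a zero exceptional if $0<\gamma\le2T/\log^2T$, or if it belongs to a pair in $\mathcal P(T,M)$ whose normalized difference is more than $\varepsilon$ from $\frac12\Z$. By AH-Almost there are $o(TL)$ exceptional zeros. By Lemma \ref{lemcount}(iii), the tuples with $|\mathbf d|\le M$ whose first member is exceptional contribute $o(TL)$.

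There are $O_M(TL)$ remaining tuples. When $T$ is large they have $(\gamma_i,\gamma_1)\in\mathcal P(T,M)$ for every $i$. So $\mathbf d$ is within $\varepsilon$ of one of the finitely many points of $(\frac12\Z)^{n-1}$ of norm at most $M+1$. The supremum of $|f|$ over these neighborhoods tends to $0$ with $\varepsilon$. The lemma follows on letting $T\to\infty$, then $\varepsilon\to0$, and then $M\to\infty$.
\end{proof}

\section{Proof of Lemma \ref{lemmoments}}

We use the Guinand--Weil explicit formula \cite[Theorem 5.12]{IK04}, which is unconditional. If $\widehat h\in C_c^\infty(\R)$, then
\begin{equation}\label{explicit}
\begin{split}
\sum_\rho h\Big(\frac{\rho-1/2}{i}\Big)&=h\Big(\frac i2\Big)+h\Big(-\frac i2\Big)+\frac1{2\pi}\int_\R h(r)\Big(\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{ir}2\Big)-\log\pi\Big)dr\\
&\qquad-\frac1{2\pi}\sum_{\ell\ge2}\frac{\Lambda(\ell)}{\sqrt\ell}\Big(\widehat h\Big(\frac{\log\ell}{2\pi}\Big)+\widehat h\Big(-\frac{\log\ell}{2\pi}\Big)\Big).
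\end{split}
\end{equation}
In this section $\|Y\|_p:=\big(\frac1T\int_I|Y(t)|^p\,dt\big)^{1/p}$, and implied constants may depend on the test functions.

\begin{proof}[Proof of Lemma \ref{lemmoments}]
Let $\widehat g\in C_c^\infty(-a,a)$ with $a<2$, and put
\[
D_g(t):=-\frac1{\log T}\sum_{\ell\ge2}\frac{\Lambda(\ell)}{\sqrt\ell}\Big(\widehat g\Big(\frac{\log\ell}{\log T}\Big)\ell^{-it}+\widehat g\Big(-\frac{\log\ell}{\log T}\Big)\ell^{it}\Big).
\]
We first show that
\begin{equation}\label{approx}
\|X_g-\widehat g(0)-D_g\|_p\to0\qquad\text{for }1\le p<2/a .
\end{equation}
For real $x,y$ and every fixed positive integer $A$ we have
\begin{equation}\label{shift}
g(x+iy)-g(x)=\int_\R\widehat g(\alpha)\big(e^{-2\pi\alpha y}-1\big)e(\alpha x)\,d\alpha\ll_A\frac{e^{2\pi a|y|}-1}{(1+|x|)^A}.
\end{equation}
This follows by integrating by parts. The powers of $y$ that arise are absorbed because the support of $\widehat g$ is compact in $(-a,a)$. A similar bound of Selberg is used for the same purpose in \cite{GS26}.

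Apply \eqref{explicit} to $h(r)=g((r-t)L)$ with $t\in I$. The last term is $D_g(t)$. By Stirling's formula, the integral term is $(\widehat g(0)\log t+O(1))/\log T$. Since $t\ge\sqrt T$, and $|\gamma-t|\ge\sqrt T$ for $\gamma\notin(0,T]$, the bound \eqref{shift} shows that the terms $h(\pm i/2)$ and the zeros with $\gamma\notin(0,T]$ contribute $O(1/T)$. For the other zeros we use \eqref{shift} with $y=-(\beta-\frac12)L$. Writing $w_\rho:=T^{a|\beta-1/2|}-1$, we obtain
\[
X_g(t)-\widehat g(0)-D_g(t)\ll\sum_{0<\gamma\le T}w_\rho\,\omega\big((\gamma-t)L\big)+\frac{1+\log(T/t)}{\log T}.
\]
The last term has norm $O_p(1/\log T)$. Choose $b$ with $p<b<2/a$. By H\"older's inequality the sum is at most
\[
\Big(\sum_{0<\gamma\le T}w_\rho^b\,\omega\big((\gamma-t)L\big)\Big)^{1/b}\,\Omega(t)^{1-1/b}.
\]
The $b$th power of the first factor has mean at most
\[
\frac\pi{TL}\sum_{0<\gamma\le T}w_\rho^b\le\frac{\pi}{TL}\sum_{0<\gamma\le T}\big(T^{ab|\beta-1/2|}-1\big)=o(1),
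\]
by RH-Mean. The second factor has bounded moments of every order, by Lemma \ref{lemcount}(i). Another application of H\"older's inequality proves \eqref{approx}.

Now let $(g_1,\dots,g_n)$ be admissible, and put $\sigma:=a_1+\dots+a_n<2$. The exponents $\sigma/a_i$ lie in $[1,2/a_i)$, and their reciprocals sum to $1$. Each $X_{g_i}$ is $O(\Omega)$, and so has bounded moments. By \eqref{approx} and H\"older's inequality it is therefore enough to prove that
\begin{equation}\label{primes}
\frac1T\int_ID_{g_1}(t)\cdots D_{g_n}(t)\,dt=W(g_1,\dots,g_n)+o(1).
\end{equation}

Multiply out the product, and let $H\subseteq\{1,\dots,n\}$ be the set of factors from which $\ell^{-it}$ is taken. The resulting term has the form
\[
\sum_{\ell\le Q}\sum_{\ell'\le Q'}c_\ell\,c'_{\ell'}\,(\ell'/\ell)^{it},\qquad QQ'=T^\sigma .
\]
Here $c_\ell,c'_\ell\ll\ell^{-1/2}$, because the $j$-fold convolution of $\Lambda$ is at most $\log^j$. The contribution of $\ell\ne\ell'$ to \eqref{primes} is
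\[
\ll\frac1T\sum_{\substack{\ell\le Q,\ \ell'\le Q'\\ \ell\ne\ell'}}\frac1{\sqrt{\ell\ell'}\,|\log(\ell'/\ell)|}\ll\frac{\sqrt{QQ'}+\min(Q,Q')\log T}{T}=o(1).
\]
The terms with $\ell=\ell'$ contribute $|I|/T=1+o(1)$ times
\[
\frac{(-1)^n}{(\log T)^n}\sum_{\prod_{i\in H}\ell_i=\prod_{i\notin H}\ell_i}\ \prod_{i=1}^n\frac{\Lambda(\ell_i)}{\sqrt{\ell_i}}\,\widehat g_i\Big(\pm\frac{\log\ell_i}{\log T}\Big),
\]
with the plus sign exactly when $i\in H$.

Partition the indices into blocks according to the prime $p$ of which $\ell_i$ is a power. Within a block, the exponents with $i\in H$ and those with $i\notin H$ have the same sum $r\ge1$. For a block of size $j$, the total weight of the choices with $r\ge2$ is
\[
\ll(\log T)^{-j}\sum_p\sum_{r\ge2}\frac{r^j(\log p)^j}{p^r}=o(1).
\]
If $r=1$, the block is a pair $\{i,i'\}$ with $i\in H$ and $i'\notin H$. By Mertens' theorem its total weight is bounded even after taking absolute values, and
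\[
\frac1{(\log T)^2}\sum_p\frac{(\log p)^2}p\,\widehat g_i\Big(\frac{\log p}{\log T}\Big)\widehat g_{i'}\Big(-\frac{\log p}{\log T}\Big)\to\int_0^\infty\alpha\,\widehat g_i(\alpha)\widehat g_{i'}(-\alpha)\,d\alpha .
\]
So only the partitions into pairs, with $r=1$ in each block, survive. The condition that different blocks have different primes can be dropped with error $o(1)$, since $\sum_p(\log p)^4p^{-2}$ converges. Summing over $H$ supplies both orders of each pair $\{i,i'\}$, and the two corresponding integrals add up to $V(g_i,g_{i'})$. This proves \eqref{primes}.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}

\begin{proof}[Proof of Lemma \ref{lemlimit}]
We have $m_j(t)\ll\Omega(t+j/(2L))$. By Lemma \ref{lemcount}(i), each moment of $m_j(t)$ is bounded uniformly in $j$ and $T$. By tightness and a diagonal argument, there is a subsequence along which all finite-dimensional distributions converge to those of a sequence $(m_j)$ of nonnegative integer random variables. By uniform integrability all mixed moments converge as well, to finite limits. Since $m_{j+1}(t)=m_j(t+1/(2L))$, and translation by $1/(2L)$ changes $I$ by a set of measure $o(T)$, the limit is strictly stationary.

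We next identify the pair densities. Integrating over $t$ for each pair of zeros gives
\[
\frac2T\int_\R m_0(t)m_k(t)\,dt=\frac1{TL}\sum_{0<\gamma_1,\gamma_2\le T}\max\big(0,\,1-|2(\gamma_2-\gamma_1)L-k|\big).
\]
Since $m_0(t)m_k(t)\ll_k\Omega(t)^2$, Lemma \ref{lemcount}(i) shows that the left-hand side tends to $2\E[m_0m_k]$. The function
\[
f(v)=\one_{(k/2-\delta/2,\,k/2+\delta/2]}(v)-\max(0,\,1-|2v-k|)
\]
satisfies the assumptions of Lemma \ref{lemAH}. Also, by Lemma \ref{lemcount}(iii), the pairs with an ordinate at most $T/\log^2T$ are negligible. So the right-hand side is $P_{k/2}(T)+o(1)$, and $P_{k/2}(T)\to2\E[m_0m_k]$.

It remains to verify \eqref{wick}. Put $g^\flat(x):=g(\lfloor2x\rfloor/2)$, so that
\[
X_{g^\flat}(t)=\sum_{j\in\Z}m_j(t)\,g(j/2).
\]
We claim that for every admissible tuple,
\begin{equation}\label{round}
\int_I\prod_{i=1}^nX_{g_i}(t)\,dt=\int_I\prod_{i=1}^nX_{g_i^\flat}(t)\,dt+o(T).
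\end{equation}
Both integrands are $O(\Omega^n)$, so we may replace $I$ by $\R$. For $n=1$ the two integrals are then equal, because $\int g_1^\flat=\frac12\sum_jg_1(j/2)=\widehat g_1(0)$ by \eqref{poisson}. For $n\ge2$ they equal $L^{-1}\sum\phi(\mathbf d)$ and $L^{-1}\sum\phi^\flat(\mathbf d)$, summed over all tuples of zeros, where
\[
\phi(\mathbf v):=\int_\R g_1(x)\prod_{i=2}^ng_i(x+v_i)\,dx,\qquad\phi^\flat(\mathbf v):=\int_\R g_1^\flat(x)\prod_{i=2}^ng_i^\flat(x+v_i)\,dx .
\]
Both functions are continuous, by dominated convergence. Both are $O(\prod_i\omega(v_i))$, because $\omega(x+v)\le2(1+x^2)\omega(v)$ and $g_1$ decays rapidly.

Now let $\mathbf v\in(\frac12\Z)^{n-1}$, and let $G(x)$ be the integrand defining $\phi(\mathbf v)$. Then $\widehat G$ is supported in $(-2,2)$, so \eqref{poisson} gives
\[
\phi^\flat(\mathbf v)=\frac12\sum_{j\in\Z}G(j/2)=\widehat G(0)=\phi(\mathbf v).
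\]
Thus Lemma \ref{lemAH} applies to $\phi-\phi^\flat$, and \eqref{round} follows.

Every nonempty subtuple of an admissible tuple is admissible. So \eqref{round} remains true when $\widehat g_i(0)=\frac12\sum_jg_i(j/2)$ is subtracted from the $i$th factor on both sides, for every $i$. By Lemma \ref{lemmoments},
\[
\frac1T\int_I\prod_{i=1}^n\Big(\sum_{j\in\Z}\big(m_j(t)-\tfrac12\big)g_i(j/2)\Big)\,dt=W(g_1,\dots,g_n)+o(1).
\]
The mixed moments of order $n$ are uniformly bounded and converge, and $\sum_j|g_i(j/2)|<\infty$. Hence the left-hand side tends to $\E[U(g_1)\cdots U(g_n)]$. This proves \eqref{wick}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemma \ref{lemlimit} and Theorem \ref{thm3}, every subsequence of the given sequence has a further subsequence along which $P_{k/2}(T)$ tends to the right-hand side of \eqref{main}. So this limit holds along the whole sequence.

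Let $N^*$ be the number of zeros with $T/\log^2T<\gamma\le T$ that are multiple or lie off the critical line. Each of them shares its ordinate with another zero in our count, namely a further copy of $\rho$ or the zero $1-\overline\rho$. Counting these pairs together with the diagonal pairs, we obtain
\[
TL\,P_0(T)\ge N(T)-N(T/\log^2T)+N^*=(1+o(1))TL+N^* .
\]
Since $P_0(T)\to1$, we have $N^*=o(TL)$. There are only $o(TL)$ zeros with $0<\gamma\le T/\log^2T$, so this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
On RH, every term of the sum in RH-Mean is zero. Under AH-Pairs, for fixed $M$ and large $T$, the integer attached to a pair in $\mathcal P(T,M)$ is $O(M+1)$. So the normalized difference of every such pair is within $O((M+1)R(T))=o(1)$ of $\frac12\Z$, and AH-Almost holds. Theorem \ref{thm2} therefore applies to every sequence $T\to\infty$, which gives \eqref{main}. Finally, $p_0=1$ says that only $o(TL)$ pairs other than the diagonal ones are counted by $P_0$. By Lemma \ref{lemcount}(iii), this remains true when the zeros with $0<\gamma\le T/\log^2T$ are included, and so ESH holds.
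\end{proof}

\end{document}
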